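# A Short Proof that Hierarchical Strategy Logic with Imperfect Information is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthon, Maubert, Murano, Rubin and Vardi proved that model checking Strategy Logic with imperfect information is decidable on hierarchical instances. Their proof introduces an intermediate logic and compiles it into alternating automata over a family of different trees. We prove the same theorem by one direct translation into monadic second-order logic on one fixed tree. The translation is the natural one for perfect information, except that a strategy quantifier replaces each direction of the tree by a representative of its observation class. This makes the new strategy uniform, and the hierarchy condition ensures that it leaves the earlier strategies unchanged. The only results we assume are Rabin's theorem and the positional determinacy of parity games.

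## 1 Introduction

Strategy Logic (SL) [2, 14] describes multi-agent systems by quantifying over strategies and assigning them to agents. Because its quantifiers can alternate freely, many problems from synthesis and game theory are instances of its model-checking problem.

**Imperfect information.** When agents see only part of the system, even the existence of a joint winning strategy is undecidable [16, 17]. The classic remedy is to order the agents by how much they see [9, 17]. Berthon, Maubert, Murano, Rubin and Vardi [1] brought this idea to Strategy Logic. In their logic $\mathrm{SL}_{ii}$, every strategy quantifier carries an observation. An instance is *hierarchical* if inner quantifiers see at least as much as the quantifiers around them.

**Main result.** We give a new proof of the main theorem of [1]: model checking $\mathrm{SL}_{ii}$ is decidable on hierarchical instances. The proof covers the whole logic, including arbitrary nesting and alternation, nondeterministic strategies, rebinding, unbinding and unobservable objectives. The separate complexity classification of [1], by simulation depth, is not reproved here.

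**Approach.** Let $V$ be the set of positions. From a given history onwards, a strategy is a labelling of the tree $V^*$. With perfect information, a formula therefore translates clause by clause into monadic second-order logic (MSO) on that tree. The obstacle under imperfect information is uniformity, which relates nodes on different branches and is not expressible in MSO in general.

We avoid expressing it. Let $r:V\to V$ send each position to a fixed representative of its observation class, and apply $r$ to words letter by letter. Three facts then suffice.

1. The uniform labellings are exactly those of the form $s\circ r$, with $s$ arbitrary.
2. Precomposing *all* free variables of an MSO formula with $r$ gives an MSO-definable property.
3. In a hierarchical instance, precomposition with $r$ does not change the strategies quantified earlier.

So we precompose everything with $r$, and then quantify without any constraint.

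**Related work.** The proof in [1] has two stages. It reduces $\mathrm{SL}_{ii}$ to an imperfect-information version of QCTL\*, interpreted on structures whose states are tuples of local states. It then builds an alternating automaton for each subformula. The directions of these automata vary with the subformula, so their correctness is stated through widening and merging of trees. The extensions to epistemic operators [12] and pushdown arenas [13] follow the same route, and we know of no shorter earlier proof. Our proof has no intermediate logic, no change of tree and no alternating automata, and it needs a single induction.

Several ingredients are known. Treating strategies as quantified labellings is the method of Laroussinie and Markey [11], and the translation of path quantifiers into MSO is standard [8]. Fact 2 is the logical counterpart of the narrowing operation of Kupferman and Vardi [10], which [1] also uses. It is also a special case of the theorem of Courcelle and Walukiewicz on unfoldings [3, 4]. We prove it in full by the usual argument with positional strategies. Removing the best-informed strategy first goes back to work on distributed synthesis [9, 17], and also underlies Coordination Logic [6]. Keeping the model out of the tree labels is an idea of [1]. Our contribution is to use representatives to stay on one tree, so that imperfect information affects only one clause of the perfect-information translation.

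**Outline.** Section 2 recalls the logic and states the theorem. Section 3 proves Fact 2, and Section 4 proves the theorem. Section 5, which is not needed for the theorem, weakens the hierarchy condition.

## 2 SL with imperfect information

The definitions in this section are those of [1].

### 2.1 Notations

Words are indexed from $0$. We write $\varepsilon$ for the empty word, $\preceq$ for the prefix order, $\mathrm{last}(w)$ for the last letter of $w$, and $w_{\le i}$ for $w_0\dots w_i$. A map $r:V\to V$ is extended to $V^*$ letter by letter.

### 2.2 Syntax

Fix finite sets $\mathrm{AP}$ of propositions, $\mathrm{Ag}$ of agents, $\mathrm{Var}$ of variables and $\mathrm{Obs}$ of observation symbols. State formulas $\varphi$ and path formulas $\psi$ are given by

$$
\begin{aligned}
\varphi&::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle\!\langle x\rangle\!\rangle^{o}\varphi\mid(a,x)\varphi\mid(a,?)\varphi\mid\mathbf E\psi\\
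\psi&::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathbf X\psi\mid\psi\,\mathbf U\,\psi
\end{aligned}
$$

with $p\in\mathrm{AP}$, $x\in\mathrm{Var}$, $o\in\mathrm{Obs}$ and $a\in\mathrm{Ag}$. We use the usual abbreviations, such as $\mathbf A$ and $\mathbf G$. The set $\mathrm{free}(\varphi)$ contains $x$ if some binding $(a,x)$ lies outside every quantifier on $x$. A *sentence* is a state formula without free variables.

### 2.3 Semantics

A *game structure* $\mathcal G$ consists of:

- finite nonempty sets $\mathrm{Ac}$ of actions and $V$ of positions, with an initial position $v_\iota$;
- a transition function $\delta:V\times\mathrm{Ac}^{\mathrm{Ag}}\to V$;
- a labelling $\ell:V\to2^{\mathrm{AP}}$;
- an equivalence relation $\sim_o$ on $V$ for each $o\in\mathrm{Obs}$.

A *play* is a finite or infinite sequence of positions that starts in $v_\iota$ and in which each step is given by $\delta$ for some joint action.

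**Strategies.** Let $K$ be the set of nonempty subsets of $\mathrm{Ac}$. A *strategy* is a map $\sigma:V^+\to K$. Two words are $\sim_o$-equivalent if they have the same length and are equivalent letter by letter. An *$o$-strategy* is a strategy that takes equal values on $\sim_o$-equivalent words. For the variant with deterministic strategies, let $K$ be the set of singletons instead; nothing below changes.

*Remark 2.1.* It makes no difference whether uniformity is required on all words or only on plays. The semantics consults strategies only on plays. A strategy that is uniform on plays can be made uniform everywhere: give each word the value of an equivalent play if there is one, and a fixed value otherwise.

**Assignments and outcomes.** An *assignment* $\chi$ is a partial map from $\mathrm{Ag}\cup\mathrm{Var}$ to strategies. For a finite play $\rho$, the set $\mathrm{Out}(\chi,\rho)$ consists of the infinite plays $\pi$ that extend $\rho$ and satisfy the following. For each $i\ge|\rho|-1$, there is a joint action $c$ with $\pi_{i+1}=\delta(\pi_i,c)$ and $c_a\in\chi(a)(\pi_{\le i})$ for all agents $a\in\mathrm{dom}(\chi)$.

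**Satisfaction.** We leave $\mathcal G$ implicit and assume that $\mathrm{dom}(\chi)$ contains the free variables. Boolean connectives have their usual meaning, and:

$$
\begin{array}{lcl}
\chi,\rho\models p&\text{iff}&p\in\ell(\mathrm{last}(\rho))\\
\chi,\rho\models\langle\!\langle x\rangle\!\rangle^{o}\varphi&\text{iff}&\chi[x\mapsto\sigma],\rho\models\varphi\text{ for some }o\text{-strategy }\sigma\\
\chi,\rho\models(a,x)\varphi&\text{iff}&\chi[a\mapsto\chi(x)],\rho\models\varphi\\
\chi,\rho\models(a,?)\varphi&\text{iff}&\chi',\rho\models\varphi,\text{ where }\chi'\text{ is }\chi\text{ with }a\text{ removed from its domain}\\
\chi,\rho\models\mathbf E\psi&\text{iff}&\chi,\pi,|\rho|-1\models\psi\text{ for some }\pi\in\mathrm{Out}(\chi,\rho)\\[4pt]
\chi,\pi,i\models\varphi&\text{iff}&\chi,\pi_{\le i}\models\varphi\\
\chi,\pi,i\models\mathbf X\psi&\text{iff}&\chi,\pi,i+1\models\psi\\
\chi,\pi,i\models\psi\,\mathbf U\,\psi'&\text{iff}&\text{for some }j\ge i,\ \chi,\pi,j\models\psi'\text{ and }\chi,\pi,k\models\psi\text{ for all }i\le k<j.
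\end{array}
$$

For a sentence $\Phi$, we write $\mathcal G\models\Phi$ if $\emptyset,v_\iota\models\Phi$.

### 2.4 Model checking and hierarchical instances

An *instance* is a pair $(\mathcal G,\Phi)$ with $\Phi$ a sentence, and model checking asks whether $\mathcal G\models\Phi$. We say that $o'$ is *finer* than $o$ if ${\sim_{o'}}\subseteq{\sim_o}$. In that case every $o$-strategy is an $o'$-strategy.

**Definition 2.2 (Hierarchical instances).** An instance $(\mathcal G,\Phi)$ is *hierarchical* if, whenever a quantifier $\langle\!\langle y\rangle\!\rangle^{o'}$ lies in the scope of a quantifier $\langle\!\langle x\rangle\!\rangle^{o}$ in $\Phi$, the observation $o'$ is finer than $o$.

**Theorem 2.3 ([1]).** *There is an algorithm that decides, given a hierarchical instance $(\mathcal G,\Phi)$, whether $\mathcal G\models\Phi$.*

## 3 MSO on the tree of histories

### 3.1 Logic, automata and games

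We use MSO on the full tree $V^*$, with a successor function $z\mapsto zv$ for each $v\in V$. The root and the prefix order are definable. So is being a *branch*, that is, the set of finite prefixes of an infinite word.

We allow variables that range over *labellings* $V^*\to\Sigma$, for finite $\Sigma$. Such a variable abbreviates a tuple of set variables. A tuple of labellings is also viewed as one labelling over the product alphabet.

**Subtrees.** For a labelling $t$ and a node $w$, let $t_w(w')=t(ww')$. Suppose the free variables of $\theta$ are all labelling variables. Restricting its quantifiers to the descendants of a new variable $z$ gives a formula $\theta{\restriction}z$. This formula holds of $t$ at $z=w$ if and only if $\theta(t_w)$ holds.

**Automata.** A *parity tree automaton* over $\Sigma$ has a finite state set $Q$, an initial state $q_0$, a colouring $Q\to\mathbb N$, and transitions $\Delta\subseteq Q\times\Sigma\times Q^V$. A *run* on $t$ is a map $R:V^*\to Q$ such that $R(\varepsilon)=q_0$ and, for every $w$,

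$$\bigl(R(w),\ t(w),\ v\mapsto R(wv)\bigr)\in\Delta.$$

The automaton accepts $t$ if it has a run in which, on each branch, the least colour occurring infinitely often is even. By adding a rejecting sink, we may assume that every state has a transition on every letter.

We assume the following two classical results. Neither involves imperfect information.

**Theorem 3.1 (Rabin [18]; for the parity form see [19, Section 6]).** *From an MSO formula whose free variables are labelling variables, one can compute a parity tree automaton accepting exactly the labellings that satisfy it. The truth of MSO sentences on $V^*$ is decidable.*

A *parity game* is played by Eve and Adam on a possibly infinite graph without dead ends, whose vertices carry finitely many colours. The owner of the current vertex chooses an outgoing edge. Eve wins if the least colour seen infinitely often is even. We allow parallel edges, since they can be removed by subdivision.

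**Theorem 3.2 (Positional determinacy [5, 15, 20]).** *If Eve has a winning strategy from a vertex of a parity game, then she has one whose choices depend only on the current vertex.*

### 3.2 Renaming directions

**Lemma 3.3 (Renaming).** *Let $r:V\to V$, and let $\theta$ be an MSO formula whose free variables are labelling variables. One can compute an MSO formula $\theta^r$, with the same free variables, such that for all labellings $s_1,\dots,s_n$,*

$$\theta^r(s_1,\dots,s_n)\quad\text{iff}\quad\theta(s_1\circ r,\dots,s_n\circ r).$$

*Proof.* Write $t=(s_1,\dots,s_n)$, and let $\mathcal A$ be an automaton for $\theta$. Consider the following parity game, which starts in $(\varepsilon,q_0)$.

- In $(z,q)\in V^*\times Q$, Eve chooses $d\in Q^V$ with $(q,t(z),d)\in\Delta$, and moves to $(z,q,d)$.
- In $(z,q,d)$, Adam chooses a letter $v\in V$, and moves to $(z\,r(v),\,d(v))$.

Both vertices have the colour of $q$, and different letters count as different edges.

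*Eve wins this game if and only if $\mathcal A$ accepts $t\circ r$.* Fix a strategy for Eve. After Adam has chosen the letters of a word $w$, the game is in a vertex $(r(w),R(w))$ for some state $R(w)$. There Eve chooses a transition on the label $t(r(w))=(t\circ r)(w)$. So $R$ is a run on $t\circ r$. Conversely, every run $R$ on $t\circ r$ arises in this way, from the strategy that answers $w$ with $v\mapsto R(wv)$. The plays following the strategy correspond to the branches of $R$, so the strategy wins exactly when $R$ is accepting.

*That Eve wins is an MSO property of $t$.* By Theorem 3.2, we need only consider positional strategies. Such a strategy is a labelling $F$ of $V^*$ by the finitely many maps $Q\to Q^V$. A play moves down the tree one level per round, so it is described by a branch labelled with states. Let $\theta^r$ say that there is a labelling $F$ such that:

1. $(q,t(z),F(z)(q))\in\Delta$ for all nodes $z$ and states $q$.
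2. For every branch $P$ and every labelling $R:V^*\to Q$ with $R(\varepsilon)=q_0$, if
$$\forall z\in P\ \bigvee_{v\in V}\Bigl(z\,r(v)\in P\ \wedge\ R(z\,r(v))=F(z)(R(z))(v)\Bigr),$$
then the least colour that $R$ takes infinitely often on $P$ is even.

Condition 1 says that $F$ is a strategy, and condition 2 says that every play following it is won by Eve. Both are MSO conditions. Indeed, each $r(v)$ is a fixed letter, and a colour occurs infinitely often on $P$ exactly when every node of $P$ has a descendant in $P$ with that colour. ∎

## 4 Model-checking hierarchical instances

Fix a hierarchical instance $(\mathcal G,\Phi)$.

### 4.1 Uniform strategies as labellings

For a strategy $\sigma$ and a finite play $\rho$, define the labelling $\sigma_\rho:V^*\to K$ by $\sigma_\rho(w)=\sigma(\rho w)$. For each observation $o$, choose one representative in every $\sim_o$-class, and let $r_o:V\to V$ send each position to the representative of its class.

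**Lemma 4.1.** *Let $\rho$ be a finite play.*

1. *Every $o$-strategy $\sigma$ satisfies $\sigma_\rho=\sigma_\rho\circ r_o$.*
2. *For every $s:V^*\to K$, there is an $o$-strategy $\sigma$ with $\sigma_\rho=s\circ r_o$.*

*Proof.* The first point holds because $\rho w\sim_o\rho\,r_o(w)$. For the second, put $\sigma(\rho'w)=s(r_o(w))$ for all words $\rho'$ of length $|\rho|$, and give $\sigma$ a fixed value on words shorter than $\rho$. Equivalent words have the same image under $r_o$, so $\sigma$ is an $o$-strategy. ∎

### 4.2 Reduction to MSO

For each $i\in\mathrm{Ag}\cup\mathrm{Var}$, take a variable $S_i$ ranging over labellings $V^*\to K$. Given a state formula $\varphi$, a set $B$ of currently bound agents and a current position $v$, we define an MSO formula $[\varphi]_{B,v}$. Its free variables are among the $S_i$ with $i\in B\cup\mathrm{free}(\varphi)$.

The root stands for the current history, and a node $z$ stands for that history extended by $z$. The position at $z$ is thus $\mathrm{last}(vz)$. For fixed $u$ and $v$, the condition $\mathrm{last}(vz)=u$ is definable: either $z=\varepsilon$ and $u=v$, or $z$ is a $u$-successor.

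**State formulas.** The translation commutes with $\neg$ and $\vee$. The other clauses are:

$$
\begin{aligned}
{}[p]_{B,v}&:=\text{true if }p\in\ell(v),\text{ and false otherwise}\\
[(a,x)\varphi]_{B,v}&:=[\varphi]_{B\cup\{a\},v}\text{ with }S_x\text{ substituted for }S_a\\
[(a,?)\varphi]_{B,v}&:=[\varphi]_{B\setminus\{a\},v}\\
[\langle\!\langle x\rangle\!\rangle^{o}\varphi]_{B,v}&:=\exists S_x\ \bigl([\varphi]_{B,v}\bigr)^{r_o}\\
[\mathbf E\psi]_{B,v}&:=\exists P\ \bigl(P\text{ is a branch}\ \wedge\ \mathrm{out}_{B,v}(P)\ \wedge\ \{\psi\}_{B,v}(P,\varepsilon)\bigr).
\end{aligned}
$$

Bound variables are renamed during substitution to avoid capture. The superscript $r_o$ is the operation of Lemma 3.3, and

$$
\mathrm{out}_{B,v}(P):=\forall z\in P\bigvee_{u\in V}\ \bigvee_{c\in\mathrm{Ac}^{\mathrm{Ag}}}\Bigl(\mathrm{last}(vz)=u\ \wedge\ z\,\delta(u,c)\in P\ \wedge\bigwedge_{a\in B}c_a\in S_a(z)\Bigr).
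$$

**Path formulas.** The formula $\{\psi\}_{B,v}(P,z)$ evaluates $\psi$ along $P$ from the node $z$. This translation also commutes with $\neg$ and $\vee$. Omitting its subscripts $B,v$, and with $\varphi$ a maximal state subformula, we set:

$$
\begin{aligned}
\{\varphi\}(P,z)&:=\bigvee_{u\in V}\bigl(\mathrm{last}(vz)=u\ \wedge\ [\varphi]_{B,u}{\restriction}z\bigr)\\
\{\mathbf X\psi\}(P,z)&:=\bigvee_{u\in V}\bigl(zu\in P\ \wedge\ \{\psi\}(P,zu)\bigr)\\
\{\psi\,\mathbf U\,\psi'\}(P,z)&:=\exists z'\in P\ \Bigl(z\preceq z'\ \wedge\ \{\psi'\}(P,z')\ \wedge\ \forall z''\,\bigl(z\preceq z''\prec z'\to\{\psi\}(P,z'')\bigr)\Bigr).
\end{aligned}
$$

Propositions are evaluated from the directions of the tree and are never stored in a labelling. Renaming therefore does not affect them, which is why they need not be observable.

**Correctness.** Call an assignment $\chi$ *suitable* for $\varphi$ if its domain contains $\mathrm{free}(\varphi)$ and each of its strategies is an $o$-strategy for every $o$ occurring in $\varphi$. Write $\chi_\rho$ for the valuation that interprets $S_i$ as $\chi(i)_\rho$.

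**Proposition 4.2.** *Let $\varphi$ be a state subformula of $\Phi$, let $\chi$ be suitable for $\varphi$, and let $\rho$ be a finite play. Put $B=\mathrm{dom}(\chi)\cap\mathrm{Ag}$ and $v=\mathrm{last}(\rho)$. Then*

$$\chi,\rho\models\varphi\quad\text{iff}\quad[\varphi]_{B,v}\text{ holds of }\chi_\rho.$$

*Proof.* We argue by induction on $\varphi$, for all $\chi$ and $\rho$. Propositions and Boolean connectives are immediate.

**Case $\varphi=(a,x)\varphi'$ or $\varphi=(a,?)\varphi'$.** The updated assignment contains no new strategy, so it is suitable for $\varphi'$. In the first case, its set of bound agents is $B\cup\{a\}$, and it gives $S_a$ the value of $S_x$. In the second, its set of bound agents is $B\setminus\{a\}$. The induction hypothesis gives the claim in both cases.

**Case $\varphi=\mathbf E\psi$.** Let $P$ be the branch of prefixes of a word $\alpha\in V^\omega$. By the definition of outcomes, $\mathrm{out}_{B,v}(P)$ holds of $\chi_\rho$ exactly when $\rho\alpha\in\mathrm{Out}(\chi,\rho)$. Suppose that it does. We claim that, for all $w\in P$,

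$$\chi,\rho\alpha,|\rho w|-1\models\psi\quad\text{iff}\quad\{\psi\}_{B,v}(P,w)\text{ holds of }\chi_\rho.$$

The word $\rho w$ is a play ending in $\mathrm{last}(vw)$, and $(\chi_\rho)_w=\chi_{\rho w}$. Also, $\chi$ is suitable for each maximal state subformula of $\psi$. For these subformulas, the equivalence is therefore the induction hypothesis at $\rho w$. It extends to $\psi$ because the Boolean and temporal clauses transcribe the semantics. Taking $w=\varepsilon$ concludes the case.

**Case $\varphi=\langle\!\langle x\rangle\!\rangle^{o}\varphi'$.** Put $r=r_o$ and write $[\varphi']_{B,v}$ as $\theta(\bar S,S_x)$, where $\bar S$ lists the free variables other than $S_x$. Let $\bar s$ be the value of $\bar S$ in $\chi_\rho$. Since $\chi$ is suitable for $\varphi$, all its strategies are $o$-strategies. Lemma 4.1(1) then gives

$$\bar s=\bar s\circ r.\tag{$*$}$$

As the instance is hierarchical, every observation in $\varphi'$ is finer than $o$. Hence $\chi[x\mapsto\sigma]$ is suitable for $\varphi'$ whenever $\sigma$ is an $o$-strategy. We obtain

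$$
\begin{array}{lcll}
\chi,\rho\models\varphi&\text{iff}&\theta(\bar s,\sigma_\rho)\text{ for some }o\text{-strategy }\sigma&\text{(induction hypothesis)}\\
&\text{iff}&\theta(\bar s,s\circ r)\text{ for some }s:V^*\to K&\text{(Lemma 4.1)}\\
&\text{iff}&\theta(\bar s\circ r,s\circ r)\text{ for some }s:V^*\to K&\text{(by }(*)\text{)}\\
&\text{iff}&\theta^r(\bar s,s)\text{ for some }s:V^*\to K&\text{(Lemma 3.3).}
\end{array}
$$

The last line says that $[\varphi]_{B,v}$ holds of $\chi_\rho$. ∎

### 4.3 Proof of Theorem 2.3

The empty assignment is suitable for the sentence $\Phi$. By Proposition 4.2, $\mathcal G\models\Phi$ if and only if the MSO sentence $[\Phi]_{\emptyset,v_\iota}$ is true on $V^*$. This sentence is computable from $(\mathcal G,\Phi)$, and its truth is decidable by Theorem 3.1. ∎

*Example 4.3 (Distributed synthesis).* Take

$$\Phi=\langle\!\langle x_1\rangle\!\rangle^{o_1}\langle\!\langle x_2\rangle\!\rangle^{o_2}(a_1,x_1)(a_2,x_2)\,\mathbf A\psi.$$

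Let $\theta$ translate the part after the two quantifiers, and let $r_j=r_{o_j}$. The translation of $\Phi$ says that $\theta(s_1\circ r_1\circ r_2,\ s_2\circ r_2)$ holds for some labellings $s_1,s_2$. If $o_2$ is finer than $o_1$, then $r_1\circ r_2=r_1$, and this is the intended statement. Otherwise the inner renaming may alter the first strategy.

## 5 A weaker hierarchy condition

The hierarchy serves only to obtain $(*)$, and $(*)$ concerns only the strategies that the subformula reads. The same proof therefore handles more instances. The condition below is related to the independent subsentences of [1] and the free subformulas of [12], but it allows a subformula to depend on strategies quantified outside it.

Define $\mathrm{rd}(\varphi)\subseteq\mathrm{Ag}\cup\mathrm{Var}$ by taking unions at Boolean and temporal operators, together with

$$
\begin{gathered}
\mathrm{rd}(p)=\emptyset,\qquad\mathrm{rd}(\mathbf E\psi)=\mathrm{Ag}\cup\mathrm{rd}(\psi),\qquad\mathrm{rd}(\langle\!\langle x\rangle\!\rangle^o\varphi)=\mathrm{rd}(\varphi)\setminus\{x\},\\
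\mathrm{rd}((a,?)\varphi)=\mathrm{rd}(\varphi)\setminus\{a\},\qquad\mathrm{rd}((a,x)\varphi)=(\mathrm{rd}(\varphi)\setminus\{a\})\cup\{x\}.
\end{gathered}
$$

By induction, $S_i$ is free in $[\varphi]_{B,v}$ only if $i\in\mathrm{rd}(\varphi)$.

Next, attach to each occurrence of a subformula of $\Phi$ a partial map $\gamma$ from $\mathrm{Ag}\cup\mathrm{Var}$ to $\mathrm{Obs}$. It is empty at $\Phi$ and is passed down the syntax tree. Crossing $\langle\!\langle x\rangle\!\rangle^o$ sets $\gamma(x)=o$, crossing $(a,x)$ sets $\gamma(a)=\gamma(x)$, and crossing $(a,?)$ removes $a$ from the domain.

**Corollary 5.1.** *Model checking is decidable on the instances with the following property: at each occurrence of a subformula $\varphi=\langle\!\langle x\rangle\!\rangle^o\varphi'$, the observation $o$ is finer than $\gamma(i)$ for all $i\in\mathrm{rd}(\varphi)\cap\mathrm{dom}(\gamma)$.*

*Proof.* Repeat the proof of Proposition 4.2, now calling $\chi$ suitable at an occurrence if $\mathrm{dom}(\chi)=\mathrm{dom}(\gamma)$ and each $\chi(i)$ is a $\gamma(i)$-strategy. The empty assignment is suitable at $\Phi$, and every step preserves suitability by the definition of $\gamma$. In the quantifier case, each variable in $\bar S$ is some $S_i$ with $i\in\mathrm{rd}(\varphi)\cap\mathrm{dom}(\gamma)$. So $\chi(i)$ is an $o$-strategy, and $(*)$ holds. ∎

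For example, suppose that $o_2$ is strictly finer than $o_1$, and that $o_1$ is finer than $o_0$. The sentence

$$\langle\!\langle y\rangle\!\rangle^{o_0}(b,y)\,\langle\!\langle x\rangle\!\rangle^{o_2}(a,x)\,\mathbf{AG}\bigl(\mathit{fault}\to\langle\!\langle x'\rangle\!\rangle^{o_1}(a,x')\,\mathbf{AG}\,\mathit{safe}\bigr)$$

describes an agent $a$ who loses information after a fault, while $b$ keeps her strategy. It does not give a hierarchical instance, but Corollary 5.1 applies to it.

## 6 Conclusion

Hierarchical instances of $\mathrm{SL}_{ii}$ reduce directly to the MSO theory of the tree $V^*$. Imperfect information enters through one renaming per strategy quantifier, and the hierarchy guarantees that this renaming fixes the strategies already chosen. The resulting procedure is non-elementary, which the lower bounds of [1] show to be unavoidable. For the exact complexity at each simulation depth, we refer to the analysis in [1].
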